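\documentclass[12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Tc}{\mathscr{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Shi}{Shi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
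\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\title[Exponents bound the characteristic polynomial]{Exponents bound the characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Terao's factorization theorem computes the characteristic polynomial of a free arrangement from its exponents. We show that it is the equality case of inequalities which hold for every complex arrangement. Independent logarithmic derivations bound all Betti numbers of the complement from above, independent logarithmic forms bound them from below, and equality for a single Betti number forces freeness. Moreover, no real root of the characteristic polynomial, or of that of any restriction, exceeds the largest degree of a generator of the module of derivations.

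Consequently, the exponents of a free arrangement control all its restrictions and sections, free or not. Every $d$-dimensional flat is bounded above by the largest exponents. Every $d$-dimensional subspace lying in no hyperplane is bounded below by the $d$ smallest exponents, the ones which occur in the definition of accuracy. We also extend Springer's theory of regular eigenspaces to all free arrangements.

Finally, accuracy is a combinatorial property over a given field if and only if Terao's conjecture holds over that field. By an example of Tsujie, it is therefore not combinatorial in general.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statements of Results}

If an arrangement $\Ac$ is free with exponents $e_1\le\dots\le e_\ell$, then its characteristic polynomial is $\prod_i(t-e_i)$, by Terao's factorization theorem \cite{Terao81}. Freeness is easily lost, however. In particular, it does not pass to restrictions \cite{ER93}.

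Much work has gone into finding flats on which the exponents survive. M\"ucksch and R\"ohrle \cite{MR21} call $\Ac$ \emph{accurate} if for each $d$ some $d$-dimensional flat $X_d$ has a free restriction with exponents $e_1,\dots,e_d$. M\"ucksch, R\"ohrle and Tran \cite{MRT23} call it \emph{flag-accurate} if the $X_d$ can be nested. In this paper we ask what the exponents say about all the other flats, and about subspaces which are not flats. The answer rests on inequalities that need no freeness at all.

Outside of Section \ref{sec:acc}, arrangements are complex. Let $\Ac$ be central and essential of rank $\ell\ge2$. Write its Poincar\'e polynomial as
\begin{equation}\label{eq:h}
\pi(\Ac,t)=\sum_{k=0}^{\ell}b_kt^k=\sum_{j=0}^{\ell-1}h_j\,t^j(1+t)^{\ell-j},
\end{equation}
and set $h(\Ac,t):=\sum_jh_jt^j$. The $b_k$ are the Betti numbers of the complement, and the $h_j$ form the $h$-vector of the broken circuit complex. For polynomials, $p\preceq q$ means that $q-p$ has non-negative coefficients.

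\begin{definition}\label{def:bounded}
Let $m=(m_1,\dots,m_\ell)$ be a tuple of positive integers with $m_1=1$. We say that $\Ac$ is \emph{bounded above} by $m$ if
\[
h(\Ac,t)\preceq\prod_{i=1}^{\ell}\bigl(1+(m_i-1)t\bigr),
\]
and \emph{bounded below} by $m$ if the reverse inequality holds.
\end{definition}

Either bound implies the corresponding coefficientwise inequality between $\pi(\Ac,t)$ and $\prod_i(1+m_it)$, see Lemma \ref{lem:hb}. We say that the bound is \emph{attained} if these two polynomials have the same coefficient of $t^k$ for at least one $k$ with $1\le k\le\ell$.

Let $D(\Ac)$ be the module of logarithmic derivations and $\theta_E$ the Euler derivation. Let $\Omega_0(\Ac)$ be the module of logarithmic $1$-forms which annihilate $\theta_E$. A form has \emph{order} $e$ if its coefficients are homogeneous rational functions of degree $-e$. Here is our first main result.

\begin{theorem}\label{thm:bounds}
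Let $\Ac$ be an essential arrangement of rank $\ell\ge2$.
\begin{enumerate}[(i)]
\item If $\theta_E,\theta_2,\dots,\theta_\ell\in D(\Ac)$ are homogeneous and independent, of degrees $1,f_2,\dots,f_\ell$, then $\Ac$ is bounded above by $(1,f_2,\dots,f_\ell)$.
\item If $\omega_2,\dots,\omega_\ell\in\Omega_0(\Ac)$ are independent, of orders $e_2,\dots,e_\ell\ge1$, then $\Ac$ is bounded below by $(1,e_2,\dots,e_\ell)$.
\item If the bound in (i) or in (ii) is attained, then $\Ac$ is free, and that bound is its tuple of exponents.
\end{enumerate}
\end{theorem}

Independence always means linear independence over the field of rational functions. Applying (i) to a basis and (ii) to the dual basis recovers the factorization theorem. For a free arrangement, that theorem also locates the roots of the characteristic polynomial. Our second main result bounds the real roots for every arrangement.

\begin{theorem}\label{thm:roots}
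Let $\Ac$ be an essential arrangement such that $D(\Ac)$ is generated in degrees at most $g$. Then for every flat $X$, including the ambient space, the polynomial $\chi(\Ac^X,g+s)$ in $s$ has non-negative coefficients. In particular, no real root of $\chi(\Ac^X,t)$ exceeds $g$.
\end{theorem}

\begin{remarks}
(i). The proofs use the variety of critical points of master functions. Its relation to $D(\Ac)$ is due to Cohen, Denham, Falk and Varchenko \cite{CDFV11}. Its class was computed by Denham, Garrousian and Schulze \cite{DGS12}, see also Huh \cite{Huh13}. Given these results, Theorem \ref{thm:bounds}(i) is an application of B\'ezout's theorem. The substance lies in Theorem \ref{thm:bounds}(ii) and Theorem \ref{thm:roots}, which to our knowledge are new.

(ii). Musta\c t\u a and Schenck \cite{MS01} expressed the Poincar\'e polynomial through the Chern classes of the logarithmic sheaf when the latter is locally free. Otherwise there are correction terms \cite{DS12}. We assume neither local freeness nor tameness. The reason is that each flat carries its own Euler derivation, which keeps the relevant intersections away from the hyperplanes (Lemma \ref{lem:euler}).

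(iii). Inequalities of a similar flavor are known for $b_2$. See du Plessis and Wall \cite{dPW99} for plane curves, and Abe and Yoshinaga \cite{AY13} for the comparison with the Ziegler restriction.
\end{remarks}

We return to free arrangements. A subspace $W$ is \emph{regular} if it lies in no hyperplane of $\Ac$. In that case we write $\Ac\cap W:=\{H\cap W\mid H\in\Ac\}$ for the \emph{section} of $\Ac$ by $W$.

\begin{theorem}\label{thm:free}
Let $\Ac$ be essential and free with exponents $1=e_1\le\dots\le e_\ell$, and let $2\le d\le\ell$.
\begin{enumerate}[(i)]
\item For every flat $X$ of dimension $d$, the restriction $\Ac^X$ is bounded above by $(1,e_{\ell-d+2},\dots,e_\ell)$. Moreover, for all real $t\ge e_\ell$,
\[
\chi(\Ac^X,t)\ge(t-1)(t-e_{\ell-d+2})\cdots(t-e_\ell).
\]
\item For every regular subspace $W$ of dimension $d$, the section $\Ac\cap W$ is bounded below by $(e_1,\dots,e_d)$.
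\end{enumerate}
In either case the bound is attained if and only if the induced arrangement is free with that bound as its exponents.
\end{theorem}

So the smallest exponents, singled out in \cite{MR21,MRT23} for special classes, have an extremal meaning for every free arrangement. For $\ell=3$, part (ii) follows from Abe's theorem on the number of intersection points on a line \cite{Abe14}.

When all the exponents after the first agree, the two bounds coincide. Let $\Phi$ be an irreducible crystallographic root system with Coxeter number $h_\Phi$. For $k\ge1$, the extended Shi arrangement $\Shi^k$ consists of the real affine hyperplanes $\alpha=j$, for $\alpha\in\Phi^+$ and integers $-k<j\le k$.

\begin{corollary}\label{cor:shi}
Let $W$ be a real affine subspace of dimension $d\ge1$.
\begin{enumerate}[(i)]
\item If $W$ is an intersection of hyperplanes of $\Shi^k$, then the remaining hyperplanes cut $W$ into at most $(kh_\Phi+1)^d$ regions, of which at most $(kh_\Phi-1)^d$ are bounded.
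\item If $W$ lies in no hyperplane of $\Shi^k$, then $\Shi^k$ cuts $W$ into at least $(kh_\Phi+1)^d$ regions, of which at least $(kh_\Phi-1)^d$ are bounded.
\end{enumerate}
In both cases, there are exactly $(kh_\Phi+1)^d$ regions if and only if the cone over the induced arrangement is free with exponents $(1,kh_\Phi,\dots,kh_\Phi)$.
\end{corollary}

Free sections arise from symmetries. If $\gamma\in\GL(V)$ has finite order and permutes the hyperplanes of $\Ac$, then it acts on $D(\Ac)$ by $(\gamma\theta)(x)=\gamma\,\theta(\gamma^{-1}x)$. If $\Ac$ is free, then $D(\Ac)$ has a homogeneous basis of eigenvectors.

\begin{theorem}\label{thm:springer}
Let $\Ac$ be free and $\gamma$ as above. Let $\theta_1,\dots,\theta_\ell$ be a homogeneous basis of $D(\Ac)$ with $\deg\theta_i=e_i$ and $\gamma\theta_i=\epsilon_i\theta_i$. If the $\zeta$-eigenspace $W$ of $\gamma$ is regular, then $\Ac\cap W$ is free, and its exponents are those $e_i$ for which $\epsilon_i\zeta^{e_i-1}=1$.
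\end{theorem}

For $\gamma$ in a reflection group and $\Ac$ its reflection arrangement, this belongs to Springer's theory of regular elements \cite{Springer74}, as developed in \cite{DL95,LS99}.

Our last result answers a question left open in \cite[\S1]{MRT23}. Flag-accuracy depends only on the intersection lattice. Does accuracy? Recall that Terao's conjecture over a field $\KK$ asserts this for freeness of arrangements over $\KK$.

\begin{theorem}\label{thm:acc}
For any field $\KK$, accuracy of essential arrangements over $\KK$ is determined by the intersection lattice if and only if Terao's conjecture holds over $\KK$. Over every field containing $\FF_{121}$ there is an accurate arrangement of rank $5$ which has the same lattice as a non-free one.
\end{theorem}

The second statement relies on Tsujie's recent counterexample to Terao's conjecture \cite{Tsujie26}. We do not settle that conjecture in characteristic zero, so there the question on accuracy remains open as well.

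Theorems \ref{thm:bounds} and \ref{thm:roots} are proved in Section \ref{sec:bounds}. Section \ref{sec:free} contains the applications to free arrangements, and Section \ref{sec:acc} the proof of Theorem \ref{thm:acc}. For general background we refer to \cite{OT92}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperplane arrangements}
Let $\Ac$ be an essential central arrangement of $n$ hyperplanes in $V=\CC^\ell$, and put $r:=\ell-1$. Let $S$ be the polynomial ring on $V$, with homogeneous components $S_p$. Fix an equation $\alpha_H$ for each $H\in\Ac$, and let $Q:=\prod_H\alpha_H$.

For a flat $X$, the set of hyperplanes containing $X$ is $\Ac_X$, and the restriction is $\Ac^X:=\{H\cap X\mid H\in\Ac\setminus\Ac_X\}$. We write $X^\circ$ for the set of points of $X$ which lie in no smaller flat. Restrictions and sections of $\Ac$ are again essential.

In terms of $\chi_0(\Ac,t):=\chi(\Ac,t)/(t-1)$, the definition \eqref{eq:h} reads
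\begin{equation}\label{eq:chi}
\chi_0(\Ac,t)=\sum_{j=0}^{r}(-1)^jh_j\,(t-1)^{r-j}.
\end{equation}
We have $h_0=1$ and $h_1=n-\ell$. If $n=\ell$, then $h(\Ac,t)=1$.

\begin{lemma}\label{lem:hb}
If $\Ac$ is bounded above by $m$, then $\pi(\Ac,t)\preceq\prod_i(1+m_it)$. If it is bounded below by $m$, then the reverse inequality holds. In either case the bound is attained if and only if $n=\sum_im_i$.
\end{lemma}

\begin{proof}
Write $\prod_i(1+(m_i-1)t)=\sum_jq_jt^j$, so that $\prod_i(1+m_it)=\sum_jq_jt^j(1+t)^{\ell-j}$. The coefficient of $t^k$ in $\pi(\Ac,t)-\prod_i(1+m_it)$ is
\[
\sum_{j\le k}\binom{\ell-j}{k-j}(h_j-q_j).
\]
All terms have the same sign. If the sum vanishes for some $1\le k\le\ell$, then $h_1=q_1$, that is, $n=\sum_im_i$. For the converse take $k=1$.
\end{proof}

\subsection{Logarithmic derivations and forms}
The module $D(\Ac)$ consists of the polynomial vector fields $\theta$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H\in\Ac$. It is graded by the degree of the coefficients. As $\Ac$ is essential, it has no non-zero element of degree $0$. For $\theta\in D(\Ac)$ put
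\[
\rho(\theta):=\bigl(\theta(\alpha_H)/\alpha_H\bigr)_{H\in\Ac}\in S^{\Ac},
\]
and let $\rho_x(\theta)\in\CC^{\Ac}$ be its value at $x\in V$. Thus $\rho(\theta_E)=\one:=(1,\dots,1)$.

The module $\Omega(\Ac)$ of logarithmic $1$-forms consists of the rational forms $\omega$ with $\langle\omega,\theta\rangle\in S$ for all $\theta\in D(\Ac)$. For such a form, $Q\omega$ is polynomial. We use the following facts from \cite[\S\S4.2, 4.4]{OT92}.
\begin{enumerate}[(S1)]
\item If $\ell$ independent homogeneous elements of $D(\Ac)$ have degrees with sum $n$, then they form a basis (Saito's criterion).
\item The exterior product of $\ell$ logarithmic $1$-forms lies in $S\,Q^{-1}dx_1\wedge\dots\wedge dx_\ell$. So the orders of $\ell$ independent ones have sum at most $n$. If the sum is $n$, then these forms are a basis of $\Omega(\Ac)$, and $\Ac$ is free with their orders as exponents.
\end{enumerate}
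If $\Ac$ is free, then $D(\Ac)$ has a homogeneous basis $\theta_1=\theta_E,\theta_2,\dots,\theta_\ell$. In the dual basis, $\omega_i$ has order $\deg\theta_i$, and $\omega_2,\dots,\omega_\ell\in\Omega_0(\Ac)$.

\subsection{Cycles on a product of projective spaces}
Let $a,b$ be the hyperplane classes on $\PP^p\times\PP^q$. The monomials $a^ib^j$ with $i\le p$ and $j\le q$ form a basis of the Chow ring, and we use $\preceq$ with respect to this basis. The class of every subvariety has non-negative coefficients. We need a standard form of B\'ezout's inequality.

\begin{lemma}\label{lem:bezout}
Let $Y$ be an irreducible subvariety of $\PP^p\times\PP^q$ and let $D_1,\dots,D_c$ be effective divisors. If $Z$ is an irreducible component of $Y\cap D_1\cap\dots\cap D_c$ of dimension $\dim Y-c$, then $[Z]\preceq[Y][D_1]\cdots[D_c]$.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being clear. If $Y\subseteq D_1$, then $Z$ would have dimension at least $\dim Y-c+1$. So $Y\cap D_1$ has pure codimension one in $Y$. Let $Y_1$ be a component of it containing $Z$. Then $[Y_1]\preceq[Y][D_1]$, and the induction hypothesis applies to $Y_1$ and $D_2,\dots,D_c$.
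\end{proof}

\subsection{The variety of critical points}
Let $P:=\PP(V)$, with hyperplane class $a$, and let $M\subseteq P$ be the complement of the hyperplanes. Put $\Lambda:=\{\lambda\in\CC^{\Ac}\mid\sum_H\lambda_H=0\}$, the dual of $\CC^{\Ac}/\CC\one$. We identify $\lambda\in\Lambda$ with
\[
\omega_\lambda:=\sum_H\lambda_H\,\frac{d\alpha_H}{\alpha_H}\in\Omega_0(\Ac).
\]
This form has order $1$, and $\langle\omega_\lambda,\theta\rangle=\lambda\cdot\rho(\theta)$. For $[x]\in M$ the covectors $\omega_\lambda(x)$ fill the $r$-dimensional annihilator of $x$. Therefore
\[
\Xf:=\overline{\{([x],[\lambda])\in M\times\PP(\Lambda)\mid\omega_\lambda(x)=0\}}\subseteq P\times\PP(\Lambda)
\]
is irreducible of codimension $r$ if $n>\ell$, and empty if $n=\ell$. The following is the one substantial result we quote.

\begin{theorem}[{\cite[Thm.~1.1]{DGS12}, see also \cite{Huh13}}]\label{thm:DGS}
In the Chow ring of $P\times\PP(\Lambda)$ we have $[\Xf]=\sum_{j=0}^{r}h_j\,a^jb^{r-j}$.
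\end{theorem}

In \cite{DGS12} the class is computed in $P\times\PP(\CC^{\Ac})$, where it acquires one more factor $b$. In particular, all $h_j$ are non-negative.

We restate this in terms of a vector bundle. For $[x]\in M$, the space
\[
\rho_x(D(\Ac))=\bigl\{(\alpha_H(v)/\alpha_H(x))_H\mid v\in V\bigr\}
\]
has an $r$-dimensional image in $\CC^{\Ac}/\CC\one$. This defines a morphism from $M$ to a Grassmannian. Let $\widetilde P$ be the closure of its graph, let $\nu\colon\widetilde P\to P$ be the projection, and let $\Sc\subseteq(\CC^{\Ac}/\CC\one)\otimes\Oc_{\widetilde P}$ be the tautological subbundle. The map $\nu$ is an isomorphism over $M$.

The surjection $\Lambda\otimes\Oc\to\Sc^\vee$ gives a section of $\Sc^\vee\boxtimes\Oc(1)$ on $\widetilde P\times\PP(\Lambda)$. Its zero scheme is a projective bundle over $\widetilde P$ which maps birationally onto $\Xf$, or is empty if $n=\ell$. Taking the top Chern class and using Theorem \ref{thm:DGS}, we obtain
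\begin{equation}\label{eq:chern}
\nu_*c_j(\Sc)=(-1)^jh_j\,a^j\qquad(0\le j\le r).
\end{equation}

\section{Bounds for arbitrary arrangements}\label{sec:bounds}

\subsection{Derivations along a flat}
Let $X$ be a flat and choose a complement $X'$ of $X$ in $V$. Let $\varepsilon_X$ be the linear vector field given by the projection onto $X'$ along $X$. It vanishes on $X$, and $\varepsilon_X(\alpha_H)=\alpha_H$ for $H\in\Ac_X$. With $Q_X:=\prod_{H\notin\Ac_X}\alpha_H$, we have
\begin{equation}\label{eq:local}
Q_X\,\varepsilon_X\in D(\Ac)\qquad\text{and}\qquad Q_X\,\partial_y\in D(\Ac)\quad(y\in X).
\end{equation}

\begin{definition}\label{def:rich}
A graded submodule $N\subseteq D(\Ac)$ containing $\theta_E$ is \emph{rich} if, for every flat $X\ne0$ and every $x\in X^\circ$, the image of $\rho_x(N)$ in $\CC^{\Ac}/\CC\one$ has dimension at least $\min\{\dim X,r\}$.
\end{definition}

Every $\theta\in D(\Ac)$ is tangent to every flat $Z$ and restricts to an element of $D(\Ac^Z)$.

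\begin{lemma}\label{lem:euler}
For every flat $Z\neq0$, the image of $D(\Ac)\to D(\Ac^Z)$ is a rich submodule of $D(\Ac^Z)$. In particular, $D(\Ac)$ is rich.
\end{lemma}

\begin{proof}
Let $0\ne X\subseteq Z$ be a flat and $x\in X^\circ$, so that $Q_X(x)\neq0$. Up to repeated coordinates, the map $\rho_x$ for $\Ac^Z$ is given by the coordinates of $\rho_x$ indexed by $\Ac\setminus\Ac_Z$. Apply it to the derivations \eqref{eq:local} and divide by $Q_X(x)$.

The derivation $Q_X\partial_y$ gives the vector with entries $0$ for $H\in\Ac_X$ and $\alpha_H(y)/\alpha_H(x)$ for $H\notin\Ac_X$. As $\Ac^X$ is essential, these vectors span a space of dimension $\dim X$. The derivation $Q_X\varepsilon_X$ gives the vector with entries $1$ for $H\in\Ac_X$ and $0$ otherwise. If $X\ne Z$, then $\Ac_X\setminus\Ac_Z\neq\emptyset$, so this vector is independent of the previous ones. Modulo $\one$ we thus get dimension at least $\dim X$ if $X\neq Z$, and at least $\dim Z-1$ if $X=Z$.
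\end{proof}

We use richness through the following count. For a flat $X\ne0,V$, the stratum $\PP(X^\circ)$ has codimension $\ell-\dim X$ in $P$. If a subset of $P\times\PP^q$ lies over this stratum, with fibres of codimension at least $\dim X$, then it has codimension at least
\begin{equation}\label{eq:count}
(\ell-\dim X)+\dim X=r+1.
\end{equation}
All the cycles below have codimension $r$. The extra $1$ comes from $\varepsilon_X$.

\subsection{The upper and the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(i)]
We may assume $n>\ell$. For $2\le i\le\ell$, the equation $\lambda\cdot\rho_x(\theta_i)=0$ is non-trivial, because $\theta_i\notin S\theta_E$. It defines a divisor $D_i\subseteq P\times\PP(\Lambda)$ of class $b+(f_i-1)a$. Over the dense open subset of $M$ on which $\theta_E,\theta_2,\dots,\theta_\ell$ are pointwise independent, $D_2\cap\dots\cap D_\ell$ coincides with $\Xf$. So $\Xf$ is a component of this intersection. By Theorem \ref{thm:DGS} and Lemma \ref{lem:bezout},
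\[
\sum_jh_j\,a^jb^{r-j}\preceq\prod_{i=2}^{\ell}\bigl(b+(f_i-1)a\bigr).
\]
As $\dim\PP(\Lambda)=n-2\ge r$, none of the monomials $a^jb^{r-j}$ vanishes, and the claim follows.
\end{proof}

For the lower bound we enlarge $\Lambda$. Let $\Fc\supseteq\Lambda$ be the space of all forms of order $1$ in $\Omega_0(\Ac)$, together with $0$. It is finite-dimensional. Assume $n>\ell$, and put
\[
\Xf_\Fc:=\overline{\{([x],[\omega])\in M\times\PP(\Fc)\mid\omega(x)=0\}}\subseteq P\times\PP(\Fc).
\]
This is again irreducible of codimension $r$. The key point is that its class does not change.

\begin{proposition}\label{prop:class}
We have $[\Xf_\Fc]=\sum_{j=0}^{r}h_j\,a^jb^{r-j}$.
\end{proposition}

\begin{proof}
Let $c$ be the codimension of $\Lambda$ in $\Fc$, and consider $J:=\Xf_\Fc\cap(P\times\PP(\Lambda))$. Since $P\times\PP(\Lambda)$ is cut out by $c$ hyperplanes, every component of $J$ has codimension at most $r$ in $P\times\PP(\Lambda)$.

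For homogeneous $\theta\in D(\Ac)$, the expression $\langle\omega,\theta\rangle(x)$ is linear in $\omega\in\Fc$ and is a homogeneous polynomial in $x$. It vanishes on a dense subset of $\Xf_\Fc$, hence on all of it. So every $([x],[\lambda])\in J$ satisfies $\lambda\cdot\rho_x(D(\Ac))=0$. By Lemma \ref{lem:euler} and \eqref{eq:count}, the part of $J$ over $P\setminus M$ has codimension at least $r+1$. It therefore contains no component of $J$.

Over $M$, evaluation of forms is surjective already on $\Lambda$. There $J$ is, as a scheme, the projective bundle which defines $\Xf$. Thus the intersection is proper and generically transversal, and $J=\Xf$ as a set. By Theorem \ref{thm:DGS},
\[
b^c\,[\Xf_\Fc]=b^c\sum_jh_j\,a^jb^{r-j}.
\]
As $\dim\PP(\Lambda)\ge r$, multiplication by $b^c$ is injective in degree $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(ii)]
If all $e_i$ equal $1$, the claim is that the $h_j$ are non-negative. So assume that some $e_i>1$. Put $\omega_1:=d\alpha_H/\alpha_H$ for some $H\in\Ac$. Since $\langle\omega_1,\theta_E\rangle=1$, the forms $\omega_1,\dots,\omega_\ell$ are independent. Hence (S2) gives $n>\ell$. Let
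\[
\Fc_1:=\bigoplus_{i=2}^{\ell}S_{e_i-1}\,\omega_i\subseteq\Fc,
\]
a space of dimension greater than $r$, and let
\[
Z:=\Bigl\{\bigl([x],[\textstyle\sum_ip_i\omega_i]\bigr)\in P\times\PP(\Fc_1)\Bigm|p_2(x)=\dots=p_\ell(x)=0\Bigr\}.
\]
This is a projective bundle over $P$. It is cut out transversally by the $r$ displayed equations, so its class in $P\times\PP(\Fc_1)$ is $\prod_i(b+(e_i-1)a)$.

Over the dense open subset of $M$ on which the $\omega_i$ are pointwise independent, $Z$ coincides with $\Xf_\Fc\cap(P\times\PP(\Fc_1))$. So $Z$ is a component of this intersection, of the expected dimension. Let $c$ be the codimension of $\Fc_1$ in $\Fc$. Lemma \ref{lem:bezout} and Proposition \ref{prop:class} give
\[
b^c\prod_{i=2}^{\ell}\bigl(b+(e_i-1)a\bigr)\preceq b^c\sum_jh_j\,a^jb^{r-j}.
\]
Since $\dim\PP(\Fc_1)\ge r$, none of the monomials $a^jb^{c+r-j}$ vanishes, and the claim follows.
\end{proof}

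\begin{proof}[Proof of Theorem \ref{thm:bounds}(iii)]
By Lemma \ref{lem:hb}, the entries of the bound have sum $n$. In case (i) apply (S1). In case (ii) apply (S2) to $\omega_1,\dots,\omega_\ell$, where $\omega_1=d\alpha_H/\alpha_H$ as before.
\end{proof}

\subsection{Real roots}
Here the roles are exchanged, and we count zeros of derivations.

\begin{proposition}\label{prop:roots}
Let $N\subseteq D(\Ac)$ be a rich submodule generated in degrees at most $g$. Let $\theta_E,\theta_2,\dots,\theta_\ell\in N$ be homogeneous and independent, with $f_i:=\deg\theta_i\le g$. Then, as polynomials in $s$,
\[
\prod_{i=2}^{\ell}(s+g-f_i)\preceq\chi_0(\Ac,g+s).
\]
\end{proposition}

\begin{proof}
Let $\Gc$ be the component of $N$ of degree $g$. Then $\rho_x(\Gc)=\rho_x(N)$ for all $x\ne0$, by the assumption on the generators. Consider the closed set
\[
B:=\{([x],[\theta])\in P\times\PP(\Gc)\mid\rho_x(\theta)\in\CC\one\}.
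\]
Its part over $M$ is a projective bundle of codimension $r$, whose closure we call $Y$. By richness and \eqref{eq:count}, its part over $P\setminus M$ has codimension at least $r+1$.

Each $\theta\in\Gc$ gives a section $\rho(\theta)$ of $(\CC^{\Ac}/\CC\one)\otimes\nu^*\Oc(g-1)$ on $\widetilde P$. This section lies in the subbundle $\Sc\otimes\nu^*\Oc(g-1)$ over $M$, and hence everywhere. Letting $\theta$ vary, we get a section of the rank $r$ bundle
\[
\mathcal{E}:=\bigl(\Sc\otimes\nu^*\Oc(g-1)\bigr)\boxtimes\Oc(1)\quad\text{on }\widetilde P\times\PP(\Gc),
\]
whose zero set is the preimage of $B$.

By \cite[Prop.~14.1]{Fulton}, the class $c_r(\mathcal{E})$ is represented by a cycle supported on this zero set, which agrees over $M$ with the reduced cycle of $Y$. The other components of this cycle map into the part of $B$ over $P\setminus M$. That part has smaller dimension, so they push forward to zero. With \eqref{eq:chern} we find
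\[
[Y]=(\nu\times\mathrm{id})_*\,c_r(\mathcal{E})=\sum_{j=0}^{r}(-1)^jh_j\,a^j\bigl(b+(g-1)a\bigr)^{r-j}.
\]
By \eqref{eq:chi}, the right-hand side is the homogenization of $\chi_0(\Ac,g+s)$, with $s=b/a$.

Now let $\Gc_1:=S_{g-1}\theta_E\oplus\bigoplus_{i\ge2}S_{g-f_i}\theta_i\subseteq\Gc$, a space of dimension greater than $r$. In $P\times\PP(\Gc_1)$, let $Z$ be the set of all $([x],[p_1\theta_E+\sum_{i\ge2}p_i\theta_i])$ with $p_2(x)=\dots=p_\ell(x)=0$. It is a projective bundle over $P$ of class $\prod_i(b+(g-f_i)a)$. It coincides with $Y\cap(P\times\PP(\Gc_1))$ over the open subset of $M$ on which the given derivations are pointwise independent. Lemma \ref{lem:bezout} now gives the claim, exactly as in the proof of Theorem \ref{thm:bounds}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
The claim is clear if $\dim X\le1$. Otherwise let $N$ be the image of $D(\Ac)$ in $D(\Ac^X)$. It is generated in degrees at most $g$, and it is rich by Lemma \ref{lem:euler}. In particular it has rank $\dim X$, so we can complete $\theta_E$ to $\dim X$ independent elements by using homogeneous generators. Apply Proposition \ref{prop:roots} to $\Ac^X$, and multiply by $s+g-1$. A monic polynomial with non-negative coefficients has no positive root.
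\end{proof}

\section{Restrictions and sections of free arrangements}\label{sec:free}

\subsection{The bounds}
Derivations restrict to flats. The next lemma shows that forms restrict to regular subspaces, even when many hyperplanes have the same trace.

\begin{lemma}\label{lem:forms}
Let $W$ be a regular subspace and $\omega\in\Omega(\Ac)$. Then $\omega|_W\in\Omega(\Ac\cap W)$.
\end{lemma}

\begin{proof}
The form $\omega|_W$ is defined because $Q|_W\neq0$. Let $\xi\in D(\Ac\cap W)$. The rational function $\langle\omega|_W,\xi\rangle$ can have poles only along members $Y$ of $\Ac\cap W$. Fix such a $Y$, with equation $u\in W^*$. Choose $v\in W$ with $u(v)=1$ and a basis $(y_j)$ of $Y$. As $\xi(u)$ is divisible by $u$, we can write
\[
\xi=p\,u\,\partial_v+\sum_jp_j\,\partial_{y_j}
\]
with polynomials $p,p_j$ on $W$.

Let $X$ be the smallest flat of $\Ac$ containing $Y$. Then $v\notin X$, since $W$ is regular. So we may choose the complement $X'$ to contain $v$, and then $\varepsilon_X$ restricts to $u\,\partial_v$ on $W$. By \eqref{eq:local},
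\[
Q_X|_W\,\langle\omega|_W,\xi\rangle=p\,\langle\omega,Q_X\varepsilon_X\rangle|_W+\sum_jp_j\,\langle\omega,Q_X\partial_{y_j}\rangle|_W
\]
is a polynomial. No hyperplane outside $\Ac_X$ contains $Y$, so $u$ does not divide $Q_X|_W$. Hence there is no pole along $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $\theta_1=\theta_E,\dots,\theta_\ell$ be a basis of $D(\Ac)$ with $\deg\theta_i=e_i$, and let $\omega_1,\dots,\omega_\ell$ be the dual basis.

(i). The $\theta_i|_X$ generate a rich submodule of $D(\Ac^X)$, by Lemma \ref{lem:euler}. So there is a set $I\subseteq\{2,\dots,\ell\}$ of size $d-1$ such that $\theta_E|_X$ and the $\theta_i|_X$, $i\in I$, are independent. By Theorem \ref{thm:bounds}(i), $\Ac^X$ is bounded above by $m:=(1,(e_i)_{i\in I})$. By Proposition \ref{prop:roots} with $g=e_\ell$, we have $\chi_0(\Ac^X,t)\ge\prod_{i\in I}(t-e_i)$ for $t\ge e_\ell$. Both statements remain true if $I$ is replaced by $\{\ell-d+2,\dots,\ell\}$.

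(ii). Let $x\in W$ lie in no hyperplane of $\Ac$. The covectors $\omega_2(x),\dots,\omega_\ell(x)$ span the annihilator of $x$ in $V^*$, so their restrictions span the annihilator of $x$ in $W^*$. Hence there is a set $I\subseteq\{2,\dots,\ell\}$ of size $d-1$ such that the $\omega_i|_W$, $i\in I$, are independent. They lie in $\Omega_0(\Ac\cap W)$, by Lemma \ref{lem:forms}. By Theorem \ref{thm:bounds}(ii), $\Ac\cap W$ is bounded below by $m:=(1,(e_i)_{i\in I})$, and a fortiori by $(e_1,\dots,e_d)$.

Suppose that the bound stated in (i) or (ii) is attained. By Lemma \ref{lem:hb}, the sum of its entries is the number of induced hyperplanes. The sum of the entries of $m$ lies between these two numbers, so it equals both. Hence $m$ is the stated bound, and Theorem \ref{thm:bounds}(iii) applies. The converse is the factorization theorem.
\end{proof}

\begin{remark}
The proof gives the sharper bound $(1,(e_i)_{i\in I})$ for every admissible set $I$. For instance, suppose that the first $d$ basis elements remain independent on the flat $X$. Then $\Ac^X$ is bounded above by $(e_1,\dots,e_d)$, and $X$ can serve as $X_d$ in the definition of accuracy if and only if $|\Ac^X|=e_1+\dots+e_d$.
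\end{remark}

\begin{example}
Let $\Ac$ be defined in $\CC^4$ by
\[
w\,(x^2-w^2)(y^2-w^2)(z^2-w^2)(x-y)(y-z)(z+x).
\]
It is free with exponents $(1,3,3,3)$, and its restriction to $X=\ker w$ is not free, cf.~\cite{DW18}. For a generic hyperplane $W$ we have
\[
h(\Ac^X,t)=1+3t+3t^2\ \preceq\ (1+2t)^2\ \preceq\ 1+7t+19t^2=h(\Ac\cap W,t),
\]
and $\chi_0(\Ac^X,3+s)=s^2+s+1$. So flats and regular subspaces do lie on opposite sides of the bound.
\end{example}

\subsection{Extended Shi arrangements}

\begin{proof}[Proof of Corollary \ref{cor:shi}]
Put $e:=kh_\Phi$. By Yoshinaga's theorem \cite[Thm.~1.2]{Yos04}, the cone $\Ac$ over $\Shi^k$ is free with exponents $(1,e,\dots,e)$. The complex span of $W\times\{1\}$ has dimension $d+1$. It is a flat of $\Ac$ in case (i) and a regular subspace in case (ii). The arrangement $\Bc$ induced on it is the complexified cone over the arrangement induced on $W$.

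By Zaslavsky's theorem \cite{Zas75} and \eqref{eq:chi}, the numbers of regions and of bounded regions in $W$ are
\[
|\chi_0(\Bc,-1)|=\sum_{j=0}^{d}2^{d-j}h_j(\Bc)\qquad\text{and}\qquad|\chi_0(\Bc,1)|=h_d(\Bc).
\]
By Theorem \ref{thm:free}, $h_j(\Bc)\le\binom dj(e-1)^j$ in case (i), and the reverse inequality holds in case (ii). This gives the bounds. There are exactly $(e+1)^d$ regions if and only if equality holds for all $j$. The last sentence of Theorem \ref{thm:free} completes the proof.
\end{proof}

The bound in (i) is sharp in every dimension, because the cone over $\Shi^k$ is flag-accurate \cite{MRT23}. Cases of equality in (ii) are given in Example \ref{ex:alcove}.

\subsection{Regular eigenspaces}

\begin{proof}[Proof of Theorem \ref{thm:springer}]
For $x\in W$ we have $\gamma^{-1}x=\zeta^{-1}x$. So $\gamma\theta_i=\epsilon_i\theta_i$ gives
\[
\gamma\,\theta_i(x)=\epsilon_i\zeta^{e_i}\,\theta_i(x).
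\]
Let $I:=\{i\mid\epsilon_i\zeta^{e_i}=\zeta\}$. For $i\in I$ the vector field $\theta_i|_W$ takes values in $W$, and so it belongs to $D(\Ac\cap W)$. If $x\in W$ lies in no hyperplane of $\Ac$, then the $\theta_i(x)$ form a basis of $V$ consisting of eigenvectors of $\gamma$. Those with $i\in I$ therefore form a basis of $W$.

Let $\omega_1,\dots,\omega_\ell$ be the dual basis of $\Omega(\Ac)$. By the above, every $\xi\in D(\Ac\cap W)$ equals $\sum_{i\in I}\langle\omega_i|_W,\xi\rangle\,\theta_i|_W$. The coefficients are polynomials, by Lemma \ref{lem:forms}. Hence the $\theta_i|_W$ with $i\in I$ form a basis of $D(\Ac\cap W)$.
\end{proof}

\begin{example}\label{ex:alcove}
Let $x_0$ be the point at which all simple roots of $\Phi$ take the value $1/h_\Phi$. Then $0<\alpha(x_0)<1$ for $\alpha\in\Phi^+$, so $\Shi^k$ consists of the hyperplanes $\alpha=j$ with $|\alpha(x_0)-j|<k$. An automorphism of the extended Dynkin diagram acts by an affine isometry which permutes the affine roots and fixes $x_0$. It therefore preserves $\Shi^k$. Its fixed space $W$ contains $x_0$, and so lies in no hyperplane. By Theorem \ref{thm:springer}, the cone over the induced arrangement is free with exponents $(1,kh_\Phi,\dots,kh_\Phi)$. Thus $W$ meets exactly $(kh_\Phi+1)^{\dim W}$ regions, the least possible number.
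\end{example}

\section{Accuracy and Terao's conjecture}\label{sec:acc}

In this section $\KK$ is an arbitrary field. The exponents of a product are those of its factors, and its flats are the products of flats \cite[Props.~2.14, 4.28]{OT92}. We take graphic arrangements in their essential form. Their flats correspond to partitions of the vertex set into connected blocks, and restriction corresponds to contracting the blocks.

Suppose that a graph consists of a clique of size $k$ and $s$ further, pairwise non-adjacent vertices, with $c_1,\dots,c_s\ge1$ neighbors in the clique. Then its arrangement is supersolvable with exponents
\begin{equation}\label{eq:split}
1,2,\dots,k-1,\ c_1,\dots,c_s.
\end{equation}

\begin{proposition}\label{prop:factor}
For every essential free arrangement $\Tc$ there is a graphic arrangement $\Bc$ such that $\Tc\times\Bc$ is accurate.
\end{proposition}

\begin{proof}
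Let $e_1\le\dots\le e_\ell$ be the exponents of $\Tc$. Put $m:=e_\ell+1$ and $n:=(\ell+1)m$. Take a clique on $n$ vertices, divided into blocks $C_0,\dots,C_\ell$ of size $m$. For $1\le i\le\ell$, add a vertex $v_i$ adjacent exactly to $C_i$. Let $\Bc$ be the arrangement of this graph. The exponents of $\Tc\times\Bc$ are $e_1,\dots,e_\ell$, the numbers $1,\dots,n-1$, and $\ell$ further copies of $m$.

Color the clique with exactly $k$ colors and choose $0\le s\le\ell$. Contract each color class, and contract each $v_i$ with $i>s$ into a neighbor. This defines a flat $X$ of $\Bc$. The restriction $\Bc^X$ is free with exponents \eqref{eq:split}, where $c_i$ is the number of colors on $C_i$.

Now consider the $d$ smallest exponents of $\Tc\times\Bc$. There are two cases.

Case 1. They are all less than $m$. Then they are $1,\dots,k-1,e_1,\dots,e_s$ for some $k\le m$ and some $s$, with $e_i\le k$ for $i\le s$. Use exactly $k$ colors on $C_0$, and exactly $e_i$ of these on $C_i$ for $1\le i\le s$. Color the remaining vertices of the clique with any of the $k$ colors. The restriction to $\{0\}\times X$ has the required exponents.

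Case 2. One of them is at least $m$. Then they are $e_1,\dots,e_\ell,1,\dots,k-1$ and $s$ further copies of $m$, for some $m\le k\le n$ and some $s$. Number the clique block by block, and color it by residues modulo $k$. Each $C_i$ then has $m$ colors. The restriction to the product of the ambient space of $\Tc$ with $X$ has the required exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acc}]
Suppose that Terao's conjecture holds over $\KK$. An isomorphism of lattices matches the restrictions of two arrangements, together with their lattices. It thus preserves their freeness and, by the factorization theorem, their exponents. So it preserves accuracy.

Conversely, suppose that $\Tc$ is free, that $\Tc'$ is not, and that their lattices are isomorphic. We may take both to be essential. With $\Bc$ as in Proposition \ref{prop:factor}, the product $\Tc\times\Bc$ is accurate. The product $\Tc'\times\Bc$ has the same lattice and is not free.

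Finally, Tsujie \cite[Thm.~1.2 and \S2]{Tsujie26} gives such a pair $\Tc,\Tc'$ over $\FF_{121}$, of rank $3$, where $\Tc$ has exponents $(1,13,13)$. Freeness and lattices are unaffected by extending the field. Let $\Bc$ consist of $14$ lines in $\KK^2$, so that $\Tc\times\Bc$ has exponents $(1,1,13,13,13)$. Choose one-dimensional flats $Y$ of $\Tc$ and $Z$ of $\Bc$. The flats
\[
X_1=Y\times\{0\},\quad X_2=Y\times Z,\quad X_3=Y\times\KK^2,\quad X_4=\KK^3\times Z
\]
have free restrictions with exponents $(1)$, $(1,1)$, $(1,1,13)$ and $(1,1,13,13)$. Hence $\Tc\times\Bc$ is accurate, while $\Tc'\times\Bc$ is not free.
\end{proof}

\begin{remark}
In the last example $X_1\subseteq X_2\subseteq X_3$, so the flag condition fails only between $X_3$ and $X_4$. In the terminology of \cite{MRT23}, the arrangement is $2$-coaccurate. A flag-accurate arrangement is divisionally free, and so all realizations of its lattice are free \cite{Abe16}. A single break at the top of the flag is enough to destroy this conclusion.
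\end{remark}

\end{document}
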